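\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Proba}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\0}{\mathbf 0}

\title{From concentration to finitary coding\\ for monotone random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitary codings of i.i.d.\ fields satisfy concentration of measure. We prove a converse for stationary finite-valued fields satisfying the FKG lattice condition, with no Gibbs, Markov, continuity or positivity assumption.

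On $\Z$, such a process is a finitary coding of an i.i.d.\ process if and only if its empirical mean has exponential large deviations, if and only if its pressure is differentiable at zero field. The coding can then be taken one-sided. In particular, Gaussian concentration implies finitary coding, which answers the qualitative form of a question of Chazottes, Gallo and Takahashi for this class.

On $\Z^d$, the same conditions characterize the fields that have a finitary coding once the position of a random dyadic grid is supplied. The grid is not needed when two explicit boundary effects are of subvolume order, as they are for Gibbs and random-cluster measures. These results follow from an identity valid for every monotone field: the density left undecided by a pair of monotone samplers equals the jump of the derivative of the pressure. We also show that the lattice condition cannot be weakened to positive association, and that no moment of the coding radius can be guaranteed.
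\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A finitary coding builds a stationary random field out of independent noise, by a shift-equivariant rule that reads finitely many inputs to produce each output. Fields obtained in this way are concentrated. Marton and Shields \cite{MS} proved that they have the blowing-up property, and hence exponential large deviations. Chazottes, Gallo and Takahashi \cite{CGT} proved that they satisfy Gaussian concentration under a moment condition on the coding volume. The failure of exponential large deviations is the standard way to show that a factor of an i.i.d.\ field is not finitary; see \cite{vdBS,Steif}.

This paper concerns the opposite implication. Question~1 of \cite{CGT} asks whether Gaussian concentration forces the existence of a finitary coding, subject to some moment condition. More broadly, one would like to know when a lack of concentration is the only obstruction to finitary coding.

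The closest earlier results deal with fields defined by a prescribed family of conditional probabilities, and pass through uniqueness of the compatible measure. Van den Berg and Steif \cite{vdBS} showed that the plus phase of the Ising model is finitary exactly in the uniqueness regime. Gallo and Takahashi \cite{GT} showed that, for an attractive regular kernel on $\Z$, uniqueness, finitary coding and exponential concentration are equivalent. Harel and Spinka \cite{HS} constructed a finitary coding for monotone specifications whose two extremal measures coincide, and proved a converse for the random-cluster model. These criteria do not settle the question for a monotone field given only through its law. Its conditional probabilities may be discontinuous, and conditioning on an extreme configuration outside a box may select a different phase even though the field is concentrated. Restrictions of the Ising model to a line are the classical source of such behavior \cite{Schonmann}.

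We assume only that the finite marginals satisfy the FKG lattice condition. Our results are as follows.

In dimension one we obtain a complete characterization (Theorem~\ref{thm:main}). Finitary coding, one-sided finitary coding, the blowing-up property, exponential large deviations of the empirical mean, and differentiability of the pressure at zero field are all equivalent. Thus the concentration of a single linear observable decides whether the process is finitary.

In every dimension, these concentration properties are equivalent to the existence of a finitary coding that may also consult an independent dyadic grid. We call the grid a \emph{clock}, because it only fixes the order in which sites are sampled. The output has exactly the right law for almost every position of the grid. The clock can be dropped under a condition that involves only the two constant configurations and holds for Gibbs and random-cluster measures. We have not been able to drop it for all monotone fields when $d\ge2$, and in that generality the problem remains open.

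These equivalences are the zero-jump case of an exact formula (Theorem~\ref{thm:jump}). We construct an upper and a lower sampler for any monotone field, and show that their densities converge to the right and left derivatives of the pressure.

The proof rests on one observation. Under the lattice condition, conditioning on ones outside a window multiplies the probability of every configuration in the window by at most the factor gained by the all-ones configuration. If we condition only on the \emph{past} of the window, the logarithm of this factor is of subvolume order, whatever the field. Exponential large deviations then prevent the conditioning from moving the density, and monotonicity turns equality of densities into exact agreement of the two samplers.

Several ingredients are borrowed. Sandwiching between extreme samplers goes back to Propp and Wilson \cite{PW} and is the basis of \cite{vdBS,GT,HS}. Successive ratios of probabilities of constant configurations were used by Liggett and Steif \cite{LS} to study stochastic domination. Hierarchical partitions and orders appear in the codings of \cite{SpinkaFD,MeS,Timar}. The link between uniqueness and differentiability for ferromagnets is due to Lebowitz and Martin-L\"of \cite{LML}; for a recent counterpart concerning Bernoullicity, see \cite{Austin}.

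Section~\ref{sec:setting} fixes the definitions. Section~\ref{sec:main} contains the main theorems, their proofs, and two examples showing that they are sharp. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:open} lists open problems.

\section{Monotone fields, finitary codings, and concentration}\label{sec:setting}

\subsection{Monotone fields and their pressure}

Fix $d,k\ge1$ and let $B=\{0,1\}^k$. We view a configuration in $B^{\Z^d}$ as a family of bits indexed by $V=\Z^d\times\{1,\dots,k\}$. Elements of $\Z^d$ are \emph{sites} and elements of $V$ are \emph{coordinates}. A set $\Lambda$ of sites is identified with $\Lambda\times\{1,\dots,k\}$, but $|\Lambda|$ always counts sites. We write $F\Subset N$ if $F$ is a finite subset of $N$, and $\Lambda_n=[-n,n]^d\cap\Z^d$. The symbols $\1_F$ and $\0_F$ denote the constant configurations on $F$. A configuration is identified with its cylinder event.

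\begin{definition}[Monotone field]
A shift-invariant probability measure $\mu$ on $B^{\Z^d}$ is \emph{monotone} if, for every $\Lambda\Subset\Z^d$ and all $\sigma,\tau\in B^\Lambda$,
\begin{equation}\label{eq:lattice}
\mu(\sigma\vee\tau)\,\mu(\sigma\wedge\tau)\ \ge\ \mu(\sigma)\,\mu(\tau).
\end{equation}
\end{definition}

Cylinders may have probability zero. The framework therefore includes spins in $\{0,\dots,k\}$, through the embedding $a\mapsto(1_{\{a\ge j\}})_{j\le k}$. It includes edge models by taking $k=d$.

We use the following standard facts \cite{FKG,KR}. Condition \eqref{eq:lattice} passes to the marginal on any $F\Subset V$ and to weak limits. It is preserved under multiplication by the exponential of a linear function. It implies the FKG inequality: increasing functions are nonnegatively correlated. After deleting the coordinates that are almost surely constant, we may and do assume that there are none. By FKG, $\mu(\1_F)>0$ and $\mu(\0_F)>0$ for all $F\Subset V$.

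For $b\in B$, let $|b|$ be its number of ones. Put $S_\Lambda(\sigma)=\sum_{x\in\Lambda}|\sigma_x|$ and $m=\int|\sigma_0|\,d\mu$. By FKG, $\Lambda\mapsto\log\int e^{hS_\Lambda}d\mu$ is superadditive for every $h\in\R$. Hence the \emph{pressure}
\begin{equation}\label{eq:pressure}
\psi(h)=\lim_{\Lambda}\frac1{|\Lambda|}\log\int e^{hS_\Lambda}\,d\mu
=\sup_{\Lambda}\frac1{|\Lambda|}\log\int e^{hS_\Lambda}\,d\mu
\end{equation}
exists, where $\Lambda$ runs over cubes and the limit is taken as their side tends to infinity. The function $\psi$ is convex, $\psi(0)=0$, and $\psi'(0-)\le m\le\psi'(0+)$.

\begin{definition}[Gains]\label{def:gain}
For $Q\Subset\Z^d$ and $N\subset\Z^d\setminus Q$, set
\[
G^+(Q,N)=\sup_{F\Subset N}\log\frac{\mu(\1_Q\mid\1_F)}{\mu(\1_Q)},\qquad
G^-(Q,N)=\sup_{F\Subset N}\log\frac{\mu(\0_Q\mid\0_F)}{\mu(\0_Q)}.
\]
We say that $\mu$ has \emph{subvolume boundary gains} if $G^\pm(Q,Q^{\mathrm c})=o(|Q|)$ along cubes $Q$.
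\end{definition}

This holds for fully supported Gibbs measures of absolutely summable interactions, and for the free and wired random-cluster measures. In both cases, a change of boundary condition changes every probability in $Q$ by a factor $e^{o(|Q|)}$.

\subsection{Codings and clocks}

Let $X=(X_x)_{x\in\Z^d}$ be i.i.d.\ with values in a standard Borel space, and let $(T^jX)_x=X_{x+j}$. For a measurable map $\varphi$ into $B^{\Z^d}$, the \emph{coding radius} $R_x$ is the least $r$ such that $\varphi(X')_x=\varphi(X)_x$ for all $X'$ that agree with $X$ on $x+\Lambda_r$. The event $\{R_x\le r\}$ is universally measurable and depends only on $X$ in $x+\Lambda_r$.

A \emph{finitary coding} of $\mu$ is a map $\varphi$ that commutes with the shifts, such that $\varphi(X)$ has law $\mu$ and $R_0<\infty$ almost surely. When $d=1$, it is \emph{left finitary} if the same holds with $[x-r,x]$ in place of $x+\Lambda_r$.

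Let $\Omega$ be the $d$-th power of the group of $2$-adic integers, with its Haar probability measure. The group $\Z^d$ acts on it by addition. For $\omega\in\Omega$, let $\omega^{(n)}\in\{0,\dots,2^n-1\}^d$ be its reduction modulo $2^n$. The \emph{cubes of level $n$} are the level sets of $x\mapsto\lfloor(x+\omega^{(n)})/2^n\rfloor$, and $Q_n(x)$ is the one containing $x$. These partitions are nested. The cubes of $\omega+j$ are those of $\omega$ translated by $-j$. We discard the null invariant set on which some component of $\omega$ is an integer. Then $Q_n(x)\uparrow\Z^d$ for all $x$.

\begin{definition}[Clocked coding]
A \emph{clocked finitary coding} of $\mu$ is a jointly measurable family of maps $\varphi_\omega$, indexed by an invariant subset of $\Omega$ of full measure, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $\varphi_{\omega+j}\circ T^j=T^j\circ\varphi_\omega$ for all $j\in\Z^d$;
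\item $\varphi_\omega(X)$ has law $\mu$ for every $\omega$;
\item the coding radius of $\varphi_\omega$ at the origin is almost surely finite, when $\omega$ is independent of $X$.
\end{enumerate}
\end{definition}

The dependence on $\omega$ is only required to be measurable. A finitary coding is a clocked coding that ignores $\omega$.

\subsection{Concentration properties}

For a local function $f$, let $\delta_xf$ be its maximal change when only site $x$ is modified, and put $\|\delta f\|_2^2=\sum_x(\delta_xf)^2$.

\begin{definition}
Let $Y$ have law $\mu$.
\begin{enumerate}[label=(\alph*)]
\item $\mu$ satisfies \emph{Gaussian concentration} with constant $C$ if, for all local $f$ and all $\lambda\in\R$,
\[
\log\E\, e^{\lambda(f(Y)-\E f(Y))}\le \tfrac C2\lambda^2\|\delta f\|_2^2 .
\]
\item $\mu$ has the \emph{blowing-up property} if for each $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $n$. Whenever $E\subset B^{\Lambda_n}$ satisfies $\mu(E)\ge e^{-\delta|\Lambda_n|}$, the set of configurations within Hamming distance $\varepsilon|\Lambda_n|$ of $E$ has measure at least $1-\varepsilon$.
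\item The mean has \emph{exponential large deviations} if for each $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\mu\big(\,\big|S_{\Lambda_n}-m|\Lambda_n|\big|\ge\varepsilon|\Lambda_n|\,\big)\le e^{-c|\Lambda_n|}.
\]
\end{enumerate}
\end{definition}

\section{Finitary codings of monotone fields}\label{sec:main}

\begin{theo}\label{thm:main}
Let $d\ge1$ and let $\mu$ be a monotone field on $\Z^d$. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $\psi$ is differentiable at $0$;
\item the mean has exponential large deviations;
\item $\mu$ has the blowing-up property;
\item $\mu$ has a clocked finitary coding.
\end{enumerate}
If $d=1$, or if $\mu$ has subvolume boundary gains, they are also equivalent to:
\begin{enumerate}[label=\textup{(\arabic*)},nosep,resume]
\item $\mu$ is a finitary coding of an i.i.d.\ field;
\item $\mu$ is a finitary coding of a finite-valued i.i.d.\ field.
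\end{enumerate}
If $d=1$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\arabic*)},nosep,resume]
\item $\mu$ is a left finitary coding of an i.i.d.\ process.
\end{enumerate}
\end{theo}

The main point is that (1) produces a coding. We first construct the two samplers, then estimate the gains, and then compute the densities of the samplers.

\subsection{Upper and lower samplers}

\begin{lemma}\label{lem:ineq}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $F\subset F'\Subset V\setminus\{v\}$. Let $\xi$ and $\xi'$ be configurations of positive probability on $F$ and $F'$ respectively. If $\xi'\ge\xi$ on $F$ and $\xi'=1$ on $F'\setminus F$, then
\[
\mu(\sigma_v=1\mid\xi')\ge\mu(\sigma_v=1\mid\xi).
\]
\item For disjoint $F,Q\Subset V$ and every configuration $\sigma$ on $Q$,
\[
\mu(\sigma\mid\1_F)\le\frac{\mu(\1_Q\mid\1_F)}{\mu(\1_Q)}\;\mu(\sigma).
\]
\end{enumerate}
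The same statements hold with the roles of $0$ and $1$ exchanged.
\end{lemma}

\begin{proof}
(a) If $F=F'$, apply \eqref{eq:lattice} on $F\cup\{v\}$ to $(\xi,1)$ and $(\xi',0)$. This gives $\mu(\xi',1)\mu(\xi,0)\ge\mu(\xi,1)\mu(\xi',0)$, which is the claim. In general, $\mu(\sigma_v=1\mid\xi)$ is an average over the extensions of $\xi$ to $F'$ that have positive probability. Each of them lies below $\xi'$.

(b) For every $\xi$ on $F$, condition \eqref{eq:lattice} gives
\[
\mu(\sigma,\1_F)\,\mu(\1_Q,\xi)\le\mu(\1_Q,\1_F)\,\mu(\sigma,\xi).
\]
Sum over $\xi$ and divide by $\mu(\1_F)\mu(\1_Q)$.
\end{proof}

\begin{definition}[Scan]
A \emph{scan} consists of three objects. The first is a total order $\prec$ on $\Z^d$, extended to $V$ by listing the $k$ coordinates of each site consecutively. The second is a family of finite sets of sites, called \emph{windows}, such that every finite set lies in a window. The third is a set $N(Q)\subset\Z^d\setminus Q$ for each window $Q$. Writing $Q_{\prec v}=\{u\in Q:u\prec v\}$, we require that
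\begin{equation}\label{eq:scan}
N(Q')\cup Q'_{\prec v}\ \subset\ N(Q)\cup Q_{\prec v}
\qquad\text{for all windows }Q\subset Q'\text{ and all }v\in Q .
\end{equation}
We abbreviate $G^\pm(Q)=G^\pm(Q,N(Q))$.
\end{definition}

We use three scans.
\begin{itemize}
\item The \emph{line scan}, for $d=1$. The order is the usual one, the windows are the finite intervals, and $N(Q)$ is the half-line to the left of $Q$.
\item The \emph{dyadic scan} of $\omega\in\Omega$. The windows are the cubes of $\omega$. To compare two sites, take the smallest cube containing both, and compare lexicographically the corners of the two subcubes of the previous level that contain them. Every cube is an interval for this order, and $N(Q)$ is the set of sites that precede $Q$.
\item The \emph{box scan}. The order is lexicographic, the windows are all cubes, and $N(Q)=Q^{\mathrm c}$.
\end{itemize}
In the first two cases, both sides of \eqref{eq:scan} equal $\{u:u\prec v\}$. In the third, \eqref{eq:scan} is immediate. The line and box scans are translation invariant. The dyadic scan of $\omega+j$ is that of $\omega$ translated by $-j$.

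Let $(U_v)_{v\in V}$ be i.i.d.\ uniform on $[0,1)$. For a window $Q$, a coordinate $v\in Q$ and a configuration $w$ on $Q_{\prec v}$, put
\begin{gather*}
p^0_Q(v\mid w)=\mu(\sigma_v=1\mid w),\\
p^+_Q(v\mid w)=\sup_{F\Subset N(Q)}\mu(\sigma_v=1\mid\1_F,w),\qquad
p^-_Q(v\mid w)=\inf_{F\Subset N(Q)}\mu(\sigma_v=1\mid\0_F,w).
\end{gather*}
By Lemma~\ref{lem:ineq}(a), the supremum and the infimum are monotone limits as $F\uparrow N(Q)$. For $s\in\{-,0,+\}$, define a configuration $Y^{s,Q}$ on $Q$, one coordinate at a time in increasing order, by
\[
Y^{s,Q}_v=1\iff U_v<p^s_Q\big(v\mid Y^{s,Q}|_{Q_{\prec v}}\big).
\]
It depends only on the inputs in $Q$.

\begin{lemma}\label{lem:sandwich}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The three samplers are well defined for every input. The law of $Y^{0,Q}$ is the marginal of $\mu$ on $Q$. For all $\sigma\in B^Q$,
\begin{equation}\label{eq:density}
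\Proba(Y^{\pm,Q}=\sigma)\le e^{G^\pm(Q)}\mu(\sigma).
\end{equation}
\item For windows $Q\subset Q'$ and every input,
\[
Y^{-,Q}\le Y^{-,Q'}\le Y^{0,Q'}\le Y^{+,Q'}\le Y^{+,Q}\qquad\text{on }Q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $Y^{0,Q}$ in (a) are clear. By symmetry we treat only the upper sampler.

(a) We check by induction that each word $w$ produced by the upper sampler satisfies $\mu(\1_F,w)>0$ for all $F\Subset N(Q)$. If the next output is $1$, then $p_Q^+(v\mid w)>0$. So $\mu(\1_F,w,1)>0$ for all large $F$, and hence for all $F$. If the next output is $0$, then $p_Q^+(v\mid w)<1$, so $\mu(\1_F,w,0)>0$ for all $F$.

For a word $\sigma$ that the sampler can produce, the chain rule gives
\[
\Proba(Y^{+,Q}=\sigma)=\lim_{F\uparrow N(Q)}\mu(\sigma\mid\1_F).
\]
Now \eqref{eq:density} follows from Lemma~\ref{lem:ineq}(b).

(b) The inequality $Y^{0,Q'}\le Y^{+,Q'}$ follows by induction along $\prec$ from Lemma~\ref{lem:ineq}(a).

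For the last inequality, fix $v\in Q$. Let $w'$ and $w$ be the outputs of $Y^{+,Q'}$ on $Q'_{\prec v}$ and of $Y^{+,Q}$ on $Q_{\prec v}$. Assume inductively that $w'\le w$ on $Q_{\prec v}$. Given $F'\Subset N(Q')$, set $F=F'\cup(Q'_{\prec v}\setminus Q)$. By \eqref{eq:scan}, $F\subset N(Q)$. The configurations $(\1_{F'},w')$ and $(\1_F,w)$ are defined on the same set and have positive probability, and the first lies below the second. Lemma~\ref{lem:ineq}(a) gives
\[
\mu(\sigma_v=1\mid\1_{F'},w')\le\mu(\sigma_v=1\mid\1_F,w)\le p^+_Q(v\mid w).
\]
Taking the supremum over $F'$ yields $p^+_{Q'}(v\mid w')\le p^+_Q(v\mid w)$. Hence $Y^{+,Q'}_v\le Y^{+,Q}_v$.
\end{proof}

Define
\[
Y^+_v=\inf_{Q\ni v}Y^{+,Q}_v,\qquad Y^-_v=\sup_{Q\ni v}Y^{-,Q}_v .
\]
By Lemma~\ref{lem:sandwich}(b), these are the monotone limits along any sequence of windows increasing to $\Z^d$, and $Y^-\le Y^+$.

\begin{lemma}\label{lem:coalesce}
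Fix a scan. If $Y^-=Y^+$ almost surely, then $Y^+$ has law $\mu$ and the map $U\mapsto Y^+$ has almost surely finite coding radii. For the line scan, its left coding radii are almost surely finite.
\end{lemma}

\begin{proof}
Take windows $Q_n\uparrow\Z^d$. The configuration $Y^{0,Q_n}$ has the marginal law of $\mu$ and lies between $Y^{-,Q_n}$ and $Y^{+,Q_n}$. It therefore converges almost surely to $Y^+$, which thus has law $\mu$.

For each site $x$ there is almost surely an $n$ with $Y^{-,Q_n}_x=Y^{+,Q_n}_x$. Lemma~\ref{lem:sandwich}(b) holds for every input, so $Y^+_x$ takes this common value for all inputs that agree with $U$ on $Q_n$. In the line scan, $Y^{\pm,Q_n}_x$ does not use the inputs to the right of $x$.
\end{proof}

\subsection{The gain from the past is of subvolume order}

From now on, $Q_n$ denotes $Q_n(0)$ in the dyadic scan, and $\{0,\dots,2^n-1\}^d$ in the other two. For the dyadic scan, $\E$ includes the average over $\omega$. Put
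\[
\gamma^\pm_n=2^{-nd}\,\E\,G^\pm(Q_n).
\]

We need the following averaging identity. For bounded measurable $f:\Omega\to\R$,
\begin{equation}\label{eq:transport}
\E\sum_{x\in Q_n(0)}f(\omega+x)=2^{nd}\,\E f(\omega).
\end{equation}
Indeed, $x\in Q_n(0)$ for the grid $\omega$ if and only if $-x\in Q_n(0)$ for the grid $\omega+x$. By invariance of Haar measure, the left side equals $\sum_x\E\big[1_{\{-x\in Q_n(0)\}}f(\omega)\big]$, which is the right side.

\begin{lemma}\label{lem:gain}
For the line scan and the dyadic scan, $\gamma_n^\pm\to0$ for every monotone field.
\end{lemma}

\begin{proof}
We treat $\gamma_n^+$. For $D\subset V\setminus\{v\}$, let
\[
\pi(v\mid D)=\sup_{F\Subset D}\mu(\sigma_v=1\mid\1_F).
\]
This quantity is increasing in $D$ and continuous along increasing unions. It lies between $\min_u\mu(\sigma_u=1)>0$ and $1$.

Write $P_v=\{u:u\prec v\}$. In both scans, $N(Q)\cup Q_{\prec v}=P_v$ for $v\in Q$. The chain rule and Lemma~\ref{lem:ineq}(a) therefore give
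\begin{equation}\label{eq:chain}
G^+(Q)=\sum_{v\in Q}\log\frac{\pi(v\mid P_v)}{\pi(v\mid P_v\cap Q)} .
\end{equation}

In the line scan, stationarity shows that the $k$ terms at a site contribute an amount $g_j$ that depends only on the distance $j$ from that site to the left end of $Q$. Since $g_j\downarrow0$, the Ces\`aro means $\gamma_n^+=2^{-n}\sum_{j<2^n}g_j$ tend to $0$.

In the dyadic scan, let $g_n(\omega)$ be the contribution of the origin to \eqref{eq:chain} when $Q=Q_n(0)$. The contribution of a site $x\in Q_n(0)$ is $g_n(\omega+x)$. So $\gamma_n^+=\E g_n$ by \eqref{eq:transport}. The functions $g_n$ are uniformly bounded, and they decrease to $0$ because $Q_n(0)\uparrow\Z^d$. Dominated convergence concludes the proof.
\end{proof}

For the box scan, $\gamma_n^\pm\to0$ is what the hypothesis of subvolume boundary gains provides. Lemma~\ref{lem:gain} says that no hypothesis is needed when only the past is conditioned.

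\subsection{The undecided density equals the jump of the derivative}

\begin{theo}\label{thm:jump}
Let $\mu$ be any monotone field. Use the dyadic scan, or the line scan if $d=1$, or the box scan if $\mu$ has subvolume boundary gains. Then
\[
\E|Y_0^+|=\psi'(0+),\qquad \E|Y_0^-|=\psi'(0-).
\]
In particular, the expected number of coordinates at the origin on which $Y^+$ and $Y^-$ disagree is $\psi'(0+)-\psi'(0-)$.
\end{theo}

\begin{proof}
Set $a_n^\pm=2^{-nd}\,\E\,S_{Q_n}(Y^{\pm,Q_n})$.

\smallskip\noindent\emph{Step 1: $a_n^\pm\to\E|Y_0^\pm|$.}
In the dyadic scan, \eqref{eq:transport} gives $a_n^\pm=\E|Y_0^{\pm,Q_n}|$, and monotone convergence applies.

In the other two scans, $a_n^+\ge\E|Y^+_0|$ by stationarity of $Y^+$. For fixed $r$, all but a vanishing fraction of the sites $x\in Q_n$ satisfy $x+\Lambda_r\subset Q_n$. For these sites, $\E|Y_x^{+,Q_n}|\le\E|Y_0^{+,\Lambda_r}|$ by Lemma~\ref{lem:sandwich}(b). Let $n\to\infty$ and then $r\to\infty$. The argument for $a_n^-$ is symmetric.

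\smallskip\noindent\emph{Step 2: upper bound.}
Let $h>0$, and fix $\omega$ if the scan is dyadic. Jensen's inequality, \eqref{eq:density} and \eqref{eq:pressure} give
\[
h\,\E_U S_{Q_n}(Y^{+,Q_n})\le\log\E_U\, e^{hS_{Q_n}(Y^{+,Q_n})}\le G^+(Q_n)+2^{nd}\psi(h).
\]
The same computation applies to $Y^{-,Q_n}$ with $-h$ in place of $h$. After averaging over $\omega$,
\begin{equation}\label{eq:an}
a_n^+\le\frac{\psi(h)+\gamma_n^+}{h},\qquad
a_n^-\ge-\frac{\psi(-h)+\gamma_n^-}{h}.
\end{equation}
Let $n\to\infty$, using $\gamma_n^\pm\to0$, and then let $h\downarrow0$. We obtain $\E|Y_0^+|\le\psi'(0+)$ and $\E|Y_0^-|\ge\psi'(0-)$.

\smallskip\noindent\emph{Step 3: lower bound.}
For $n'>n$, partition $Q_{n'}$ into windows $Q$ of side $2^n$. By Lemma~\ref{lem:sandwich}(b),
\[
S_{Q_{n'}}(Y^{0,Q_{n'}})\le\sum_Q S_Q(Y^{+,Q}).
\]
Given $\omega$, the summands are independent and take values in $[0,k2^{nd}]$. Hoeffding's lemma \cite[Lemma~2.2]{BLM} gives, for $h>0$,
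\[
\log\int e^{hS_{Q_{n'}}}d\mu\le h\sum_Q\E_US_Q(Y^{+,Q})+\frac{h^2}8\,k^2\,2^{nd}\,2^{n'd}.
\]
Average over $\omega$ using \eqref{eq:transport}, divide by $2^{n'd}$, and let $n'\to\infty$. This gives $\psi(h)\le ha_n^++h^2k^22^{nd}/8$, so $\psi'(0+)\le a_n^+$. By Step~1, $\psi'(0+)\le\E|Y_0^+|$. The inequality $\psi'(0-)\ge\E|Y_0^-|$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (4). Use the dyadic scan. By Theorem~\ref{thm:jump}, $Y_0^-=Y_0^+$ almost surely. By covariance, the set of $\omega$ for which $Y^-=Y^+$ almost surely is invariant and has full measure. On this set, Lemma~\ref{lem:coalesce} shows that $\varphi_\omega(U)=Y^+$ is a clocked finitary coding.

The same argument with the line scan gives (1) $\Rightarrow$ (7) when $d=1$. With the box scan, it gives (1) $\Rightarrow$ (5) under subvolume boundary gains. These two scans are translation invariant, so the resulting maps commute with the shifts.

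The implications (7) $\Rightarrow$ (5) $\Rightarrow$ (4) and (6) $\Rightarrow$ (5) are immediate. Meyerovitch and Spinka \cite[Theorem~1.1]{MeS} proved that a finite-valued finitary factor of an i.i.d.\ process over a countable amenable group is also a finitary factor of a finite-valued i.i.d.\ process. This gives (5) $\Rightarrow$ (6).

\smallskip
(4) $\Rightarrow$ (3). We adapt the usual truncation argument \cite{MS,Steif}. Fix $\varepsilon\in(0,1)$, put $\eta=\varepsilon/8$, and choose $r$ with $\Proba(R_0>r)\le\eta$. Let $\Lambda=\Lambda_n$ with $n\ge r$, and let $D$ be the number of $x\in\Lambda$ with $R_x>r$. Since $\E D\le\eta|\Lambda|$, we may fix an $\omega$ for which $\E_XD\le\eta|\Lambda|$. For this $\omega$, the field $Y=\varphi_\omega(X)$ has law $\mu$.

Define $Y'_x=Y_x$ if $R_x\le r$, and $Y'_x=(0,\dots,0)$ otherwise. Let $f$ be the Hamming distance to a nonempty set $E\subset B^\Lambda$. Then $|f(Y)-f(Y')|\le D$. Both $D$ and $f(Y')$ are functions of the inputs in $\Lambda_{n+r}$, and changing one input changes each of them by at most $(2r+1)^d$. By the bounded-differences inequality \cite[Theorem~6.2]{BLM}, there is $c=c(r,\eta,d)>0$ such that, outside an event of probability $3e^{-c|\Lambda|}$,
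\[
D\le2\eta|\Lambda|\qquad\text{and}\qquad|f(Y')-\E_Xf(Y')|\le\eta|\Lambda| .
\]
On the good event, $|f(Y)-\E_Xf(Y')|\le3\eta|\Lambda|$.

If $\mu(E)\ge e^{-c|\Lambda|/2}$ and $n$ is large, the good event meets $\{Y\in E\}$. Hence $\E_Xf(Y')\le3\eta|\Lambda|$. It follows that $f(Y)\le6\eta|\Lambda|<\varepsilon|\Lambda|$ with probability at least $1-3e^{-c|\Lambda|}\ge1-\varepsilon$.

\smallskip
(3) $\Rightarrow$ (2). Given $\varepsilon>0$, choose $\varepsilon'\in(0,1)$ with $(1-\varepsilon')(m+\varepsilon-k\varepsilon')>m$. Let $\delta$ correspond to $\varepsilon'$ in the blowing-up property. Suppose that $\mu(S_{\Lambda_n}\ge(m+\varepsilon)|\Lambda_n|)\ge e^{-\delta|\Lambda_n|}$ for a large $n$. Then $S_{\Lambda_n}\ge(m+\varepsilon-k\varepsilon')|\Lambda_n|$ with probability at least $1-\varepsilon'$. This contradicts $\int S_{\Lambda_n}d\mu=m|\Lambda_n|$. For the lower tail, apply the same argument to $k|\Lambda_n|-S_{\Lambda_n}$.

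\smallskip
(2) $\Rightarrow$ (1). For $h>0$ we have $\psi(h)\le\max\{h(m+\varepsilon),\,hk-c\}$, where $c=c(\varepsilon)>0$. Hence $\psi'(0+)\le m+\varepsilon$ for every $\varepsilon>0$. Symmetrically, $\psi'(0-)\ge m$.
\end{proof}

\begin{remark}
The density in Theorem~\ref{thm:jump} cannot be improved by another construction. Let $Z$ be any $B$-valued finitary coding whose law stochastically dominates $\mu$. The implications (4) $\Rightarrow$ (3) $\Rightarrow$ (2) do not use monotonicity, so they apply to $Z$. The last step of the proof then gives $\E|Z_0|\ge\psi'(0+)$.
\end{remark}

\subsection{Sharpness of the hypothesis and of the conclusion}

The lattice condition cannot be replaced by the FKG inequality. The example below is a union of independently selected finite sets, a class whose coding properties are studied in \cite{SpinkaPR}.

\begin{proposition}\label{prop:assoc}
For every $d\ge1$ there is a stationary, positively associated, $\{0,1\}$-valued field that satisfies Gaussian concentration and is not a finitary coding of an i.i.d.\ field.
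\end{proposition}

\begin{proof}
For $n\ge6$, let $A_n=\{jne_1:1\le j\le n\}$. Select each translate $A$ of each $A_n$ independently, with probability $p_A=e^{-|A|}$. Let $Y$ be the indicator of the union of the selected sets. It is an increasing function of independent variables, so it is positively associated. Moreover, $\Proba(Y_0=1)\le\sum_{n\ge6}ne^{-n}<1/10$.

Suppose that $Y$ has a finitary coding, and choose $r$ with $\Proba(R_0>r)\le1/10$. The event $\{R_x>r\text{ or }Y_x=1\}$ depends only on the inputs in $x+\Lambda_r$ and has probability at most $1/5$. For $n>2r$, these events are independent as $x$ runs over $A_n$. So $\Proba(Y=1\text{ on }A_n)\le5^{-n}$. But this probability is at least $e^{-n}$, a contradiction.

To prove concentration, let $f$ be local and $\lambda>0$. Let $\tilde f$ be obtained from $f$ by freezing at $0$ the sites of $H=\{x:\lambda\delta_xf>1/2\}$. Then
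\[
|f-\tilde f|\le\sum_{x\in H}\delta_xf\le2\lambda\|\delta f\|_2^2 .
\]
Reveal the selection variables $\xi_A$ one at a time. The martingale increments of $\tilde f(Y)$ have the form $(\xi_A-p_A)D_A$, with $D_A$ predictable and $|D_A|\le\Delta_A:=\sum_{x\in A\setminus H}\delta_xf$. We have $\lambda\Delta_A\le|A|/2$. The conditional logarithmic moment generating function of the increment is therefore at most
\[
p_A\big(e^{\lambda\Delta_A}-1-\lambda\Delta_A\big)\le\frac{\lambda^2}2\,e^{-|A|/2}\,|A|\sum_{x\in A}(\delta_xf)^2 .
\]
Each site lies in $n$ translates of $A_n$. Summing over $A$, and adding the cost of replacing $f$ by $\tilde f$, gives Gaussian concentration with $C=8+\sum_{n\ge6}n^2e^{-n/2}$.
\end{proof}

Next, no moment condition can be added to the conclusion, even for ferromagnets with pair interactions. The proof is a covariance argument of the kind used in \cite{vdBS}.

\begin{proposition}\label{prop:moment}
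Let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. For every $d\ge1$ there is a monotone field satisfying Gaussian concentration such that every finitary coding of it has $\E\,\Theta(R_0)=\infty$.
\end{proposition}

\begin{proof}
Choose increasing positive integers $n_j$ with $\Theta(n_j/2)\ge4^j$. Consider the zero-field Ising model with coupling $J_j=2^{-j-2}$ between $x$ and $x+n_je_1$, for all $x$ and all $j\ge1$. The couplings at a site sum to $1/2$, so Dobrushin's condition holds. The unique Gibbs measure is monotone and centered, and it satisfies Gaussian concentration by \cite{Kulske}. Griffiths' inequality gives $\E[\sigma_0\sigma_{n_je_1}]\ge\tanh J_j$.

Given a coding, let $p=\Proba(R_0\ge n_j/2)$. The variables $\sigma_x1_{\{R_x<n_j/2\}}$ at $x=0$ and $x=n_je_1$ are independent, and their means have modulus at most $p$. Hence $\tanh J_j\le2p+p^2\le3p$. So $\E\,\Theta(R_0)\ge\frac13\,4^j\tanh J_j$, which tends to infinity.
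\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Gaussian concentration implies finitary coding}

\begin{cor}\label{cor:GCB}
Let $\mu$ be monotone and satisfy Gaussian concentration with constant $C$. Then $\mu$ has a clocked finitary coding. If $d=1$, or if $\mu$ has subvolume boundary gains, then $\mu$ is a finitary coding of a finite-valued i.i.d.\ field. The codings from uniform variables constructed in Section~\ref{sec:main} satisfy
\[
\Proba(R_0\ge2^n)\le2k\sqrt{C\,(\gamma_n^++\gamma_n^-)} .
\]
\end{cor}

\begin{proof}
Gaussian concentration applied to $S_\Lambda$ gives $\psi(h)\le hm+Ck^2h^2/2$. So $\psi$ is differentiable at $0$, and Theorem~\ref{thm:main} applies.

If $Y^{+,Q_n}$ and $Y^{-,Q_n}$ agree at $x\in Q_n$, then $R_x<2^n$. Averaging over $x\in Q_n$ and using \eqref{eq:an}, we get
\[
\Proba(R_0\ge2^n)\le a_n^+-a_n^-\le Ck^2h+\frac{\gamma_n^++\gamma_n^-}{h}\qquad(h>0).
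\]
Optimize over $h$.
\end{proof}

With Proposition~\ref{prop:moment}, this settles Question~1 of \cite{CGT} for monotone processes on $\Z$, and for monotone fields with subvolume boundary gains. A finitary coding exists, the source can be finite-valued, and no moment condition can be imposed.

For Ising ferromagnets and random-cluster measures, Theorem~\ref{thm:main} gives a single route to the finitary codings of \cite{vdBS,HS} on $\Z^d$. Theorem~\ref{thm:jump} also describes what is lost at coexistence. In the plus phase of the nearest-neighbor Ising model, the samplers leave undecided a fraction of the sites equal to the spontaneous magnetization.

\subsection{External fields}

Let $\mu$ be monotone and $h\in\R$. By FKG, the measures proportional to $e^{hS_\Lambda}\mu$ are stochastically monotone in $\Lambda$. As $\Lambda\uparrow\Z^d$, they converge to a monotone field $\mu^h$.

\begin{cor}
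For every monotone $\mu$ and all but countably many $h$, the field $\mu^h$ has a clocked finitary coding. For these $h$, it is left finitary if $d=1$.
\end{cor}

\begin{proof}
The function $m(h)=\int|\sigma_0|\,d\mu^h$ is nondecreasing. Let $h$ be one of its continuity points. By FKG, the measure proportional to $e^{tS_\Lambda}\mu^h$ lies stochastically between $\mu^{h-|t|}$ and $\mu^{h+|t|}$. Hence
\[
m(h-|t|)\le\frac{d}{dt}\,\frac1{|\Lambda|}\log\int e^{tS_\Lambda}d\mu^h\le m(h+|t|)
\]
for every cube $\Lambda$. So the pressure of $\mu^h$ is differentiable at $0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Restrictions of the Ising plus phase}

The low-temperature plus phase is not finitary \cite{vdBS}. Its restrictions to lower-dimensional coordinate subspaces behave differently.

\begin{cor}\label{cor:Ising}
Let $1\le d<D$ and let $\beta$ be large enough, depending on $D$. The restriction to $H=\Z^d\times\{0\}^{D-d}$ of the plus phase of the nearest-neighbor Ising model on $\Z^D$ has the blowing-up property and a clocked finitary coding. If $d=1$, it is a left finitary coding of an i.i.d.\ process.
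\end{cor}

\begin{proof}
The restriction is monotone, being a marginal of a monotone field. Let $m^*$ be the spontaneous magnetization. Let $\nu$ be the Ising measure in a large box with plus boundary condition and with a field $t\in[-1,1]$ on a set $\Lambda\Subset H$. It suffices to show that, in the limit of infinite box, $\nu(\sigma_x)\to m^*$ as $t\to0$, uniformly in $\Lambda$ and $x\in\Lambda$. Indeed, this makes the pressure of the restriction differentiable at $0$.

Let $B_N$ be the cube of radius $N$ around $x$ in $\Z^D$. Let $m_N(s)$ be the magnetization at $x$ in $B_N$, with plus boundary condition and uniform field $s$. The function $m_N$ is continuous, and $m_N(0)\downarrow m^*$. By FKG, $\nu(\sigma_x)\le m_N(|t|)$.

For a lower bound, let $K$ be the set of sites joined to $B_N^{\mathrm c}$ by a nearest-neighbor path of minus spins. Given $K$, the spins of $B_N\setminus K$ that are not adjacent to $K$ have plus boundary condition, and those adjacent to $K$ are plus. By FKG,
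\[
\nu(\sigma_x)\ge m_N(-|t|)-2\,\nu(x\in K).
\]

If $x\in K$, the outer boundary of the minus cluster of $x$ is a contour $\Gamma$ around $x$ with $|\Gamma|\ge N$ edges. It encloses at most $|\Gamma|/2$ sites of $H$, because the line in direction $e_D$ through each such site crosses $\Gamma$ at least twice. Flipping all enclosed spins shows that a given contour occurs with probability at most $e^{-(2\beta-1)|\Gamma|}$. The number of contours of size $n$ around $x$ is at most $c_D^{\,n}$, for a constant $c_D$. For large $\beta$, it follows that $\nu(x\in K)\to0$ as $N\to\infty$, uniformly in $t$, $\Lambda$ and the box. Let $t\to0$ and then $N\to\infty$.
\end{proof}

For $D=2$, this is the Schonmann projection, which is not a Gibbs measure \cite{Schonmann}. Its one-sided continuity was studied in \cite{BC,vES}, and those results put that case within reach of \cite{GT}. The proof above needs no information on conditional probabilities.

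\section{Open problems}\label{sec:open}

\subsection{Removing the clock}

The dyadic grid ensures that large cubes are intervals of the sampling order, which is what \eqref{eq:chain} requires. On $\Z$, the usual order has this property. For $d\ge2$, no translation-invariant order has it. One can generate a hierarchical order from i.i.d.\ variables \cite{SpinkaFD,MeS}, but the samplers then depend on its remote part, and we do not know how to control that dependence from finitely many inputs.

\begin{question}
Let $d\ge2$. Is every monotone field whose pressure is differentiable at $0$ a finitary coding of an i.i.d.\ field?
\end{question}

\subsection{Tails of the coding radius}

Corollary~\ref{cor:GCB} bounds the coding radius in terms of the gains, while Proposition~\ref{prop:moment} shows that the concentration constant alone gives no rate.

\begin{question}
Which monotone processes on $\Z$ have a finitary coding with finite expected radius? Can this be read off from the pressure and the gains?
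\end{question}

\end{document}
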